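\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbB}{\mathbb B}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bfA}{\mathbf A}
\newcommand{\bfV}{\mathbf V}
\newcommand{\bfM}{\mathbf M}
\newcommand{\bfN}{\mathbf N}
\newcommand{\bfj}{\mathbf j}
\newcommand{\bfk}{\mathbf k}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
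\newcommand{\cX}{\mathcal X}
\newcommand{\rest}{{\upharpoonright}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\lh}{lh}

\begin{document}

\title[Universal graphs above a strong limit singular]
{A short construction of universal graphs above a strong limit singular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem stated by Po\'or and Shelah: starting
from $\mathbf{GCH}$, a supercompact $\kappa$ and regular cardinals
$\sigma<\kappa<\lambda$, one can make $\kappa$ a strong limit of cofinality
$\sigma$, with $2^\kappa>\lambda$ and a universal graph in $\lambda$.
The main iteration runs along the vertices of the universal object, rather
than along the objects to be embedded, and its chain condition takes one
$\Delta$-system argument. The proof also avoids an obstruction to the
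original preparatory forcing.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent \S0\quad Introduction, p.~\pageref{s0}
\smallskip

\noindent \S1\quad The frame and the transfer of universality, p.~\pageref{s1}
\smallskip

\noindent \S2\quad Radin forcing fits the frame, p.~\pageref{s2}
\smallskip

\noindent \S3\quad The preparation and the conclusion, p.~\pageref{s3}

\section{Introduction}\label{s0}

\subsection{Background}

A graph is \emph{universal in $\lambda$} if it has $\lambda$ vertices and
contains an induced copy of every graph with $\lambda$ vertices. There is such
a graph for $\lambda=\aleph_0$ \cite{Rado}, and more generally whenever
$2^{<\lambda}=\lambda$. For regular uncountable $\lambda<2^{<\lambda}$, Shelah
showed that both existence and non-existence are consistent \cite{Sh84,Sh90}.
See \cite{Me} for other classes of structures, and \cite{SS} for the difference
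between graphs and colourings with infinitely many colours.

Less is known when $\kappa<\lambda<2^\kappa$ and $\kappa$ is a strong limit
singular. D\v zamonja and Shelah \cite{DS} obtained $\kappa^{++}<2^\kappa$
jointly universal graphs on $\kappa^+$, with $\cf(\kappa)=\omega$, by preparing
a supercompact cardinal and then singularizing it. This was extended to
uncountable cofinalities in \cite{CDMMS} and to small singular cardinals in
\cite{CDM,Da}. The statement with a single graph and an arbitrary regular
$\lambda$ is the main theorem of Po\'or and Shelah \cite[\S3.2]{PS}.

\begin{theorem}\label{main}
Assume that
\begin{enumerate}[label=(\alph*)]
\item $\kappa$ is supercompact and $\aleph_0\le\sigma=\cf(\sigma)<\kappa$,
\item $\kappa<\lambda=\cf(\lambda)<\chi=\chi^\lambda$,
\item $2^\theta=\theta^+$ for every cardinal $\theta\in[\kappa,\lambda)$.
\end{enumerate}
Then there is a forcing extension, preserving cardinals $\ge\kappa$ and
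cofinalities $>\kappa$, in which $\kappa$ is a strong limit of cofinality
$\sigma$, $2^\kappa=\chi$, and there is a universal graph in $\lambda$.
If the Singular Cardinal Hypothesis holds below $\kappa$ in the ground model
(e.g.\ under $\mathbf{GCH}$), then all cardinals are preserved.
\end{theorem}

The preservation of cardinals asserted in \cite{PS} is read here as referring
to cardinals $\ge\kappa$, since the forcing there begins with an unrestricted
Laver preparation, which collapses cardinals below $\kappa$. For the smaller
cardinals we claim only the last sentence of the theorem.

The overall plan is that of \cite{PS}. One forces a universal colouring with
$\kappa$ colours while $\kappa$ is still large, and later reads each colour as a
question about a bounded part of the Radin generic. From \cite{PS} we also take
the use of Mathias forcing for all small families of sets, together with a
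master condition giving the Mathias sets measure one. (For the history of such
iterations, which go back to Kunen, Carlson and Woodin, see \cite{BCGHP}.)
From \cite{Sh90} we take the idea of embedding different colourings along sparse
subsets of the members of Baumgartner's almost disjoint family \cite{Ba}, with
$\kappa$ possible images for each vertex. Two changes make the proof short.

\begin{enumerate}[label=(\arabic*)]
\item In \cite{Sh90,PS} a generic colouring is added first, and then $\chi$
embeddings, one at a time. To amalgamate two conditions one must then decide
new values of names by a recursion along $\lambda$. In \cite{PS} this involves
chains of elementary submodels, stationary sets and truncated conditions, and
it is the longest part of the paper. We list all potential names in advance and
iterate \emph{along $\lambda$}, building all the embeddings together. The
universal colouring is read off at the end, and amalgamation requires no new
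decisions (Claim \ref{cc}).
\item In \cite{PS} a Radin name for a graph is handled all at once, which needs
pseudo-intersections of $\lambda$ sets of measure one. We replace each vertex by
$\kappa$ copies and handle one vertex at a time (Claim \ref{transfer}). So only
families of \emph{fewer than $\lambda$} sets occur, and an iteration of length
$\lambda$ catches these.
\end{enumerate}

The second change is needed. Observation \ref{obstruction} shows that the
properties asserted for the preparatory forcing of \cite{PS} cannot all hold.
(References to \cite{PS} are to the arXiv text of January 2022.) We use no
result of \cite{PS} or \cite{Sh90}. Apart from general forcing theory, we quote
only the standard properties of the Laver preparation and of Radin forcing.

In \S\ref{s1} we isolate a property of a forcing which turns a universal
colouring into a universal graph. In \S\ref{s2} we verify it for Radin forcing.
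In \S\ref{s3} we force the colouring and the measures, and deduce the theorem.

\subsection{Preliminaries}

A \emph{$\kappa$-colouring} of $X$ is a function $c\colon[X]^2\to\kappa$. An
\emph{embedding} of colourings is an injection preserving the colour of every
pair. A $\kappa$-colouring of a set of size $\lambda$ is \emph{universal in
$\lambda$} if every $\kappa$-colouring of $\lambda$ embeds into it. We write
$f``X$ for the pointwise image, and $A\subseteq^*B$ for $|A\setminus B|<\kappa$.

\begin{convention}
In a forcing, $q\ge p$ means that $q$ extends $p$. A forcing is
${<}\mu$-closed (${<}\mu$-directed closed) if its chains (directed subsets) of
size $<\mu$ have upper bounds. A condition in an iteration is a function $p$,
defined on its support, with $p\rest\xi\Vdash p(\xi)\in\dot\bbQ_\xi$.
\end{convention}

For regular $\kappa$, iterations with ${<}\kappa$-support preserve
${<}\kappa$-directed closure \cite{Ba83}. For the lifting of elementary
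embeddings see \cite{Cu}.

\section{The frame and the transfer of universality}\label{s1}

The final extension is obtained in two steps. The first keeps $\kappa$ large,
makes $2^\kappa=\chi$, and adds a $\kappa$-colouring universal in $\lambda$. The
second singularizes $\kappa$ by a forcing of the following kind. A
\emph{sentence} is a sentence of the forcing language, possibly containing names.

\begin{definition}\label{tame}
A forcing $\bbR$ is \emph{$(\lambda,\kappa)$-tame} if there are sentences
$\psi_\varepsilon$ ($\varepsilon<\kappa$) with the following property. For every
set $\Phi$ of fewer than $\lambda$ sentences there is a predense set
$\{p_\delta:\delta<\kappa\}\subseteq\bbR$ such that
\[
(\forall\delta<\kappa)(\forall\varphi\in\Phi)(\exists\varepsilon<\kappa)\quad
p_\delta\Vdash\varphi\leftrightarrow\psi_\varepsilon .
\]
\end{definition}

\begin{claim}\label{transfer}
Assume that $\kappa<\lambda$, that some $\kappa$-colouring $c_*$ of $\lambda$ is
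universal in $\lambda$, and that $\bbR$ is $(\lambda,\kappa)$-tame and preserves
$\lambda$. Then $\bbR$ forces that there is a universal graph in $\lambda$.
\end{claim}

\begin{proof}
Let $G\subseteq\bbR$ be generic. Define a graph $\Gamma$ on $\lambda$ by joining
$\alpha$ and $\beta$ iff $\psi_{c_*(\alpha,\beta)}$ is true in $\bfV[G]$.

Let $\dot E$ name a graph on $\lambda$, and work in $\bfV$. For each $j<\lambda$
apply Definition \ref{tame} to the sentences ``$\{i,j\}\in\dot E$'' ($i<j$),
obtaining $\{p_{j,\delta}:\delta<\kappa\}$. Define a $\kappa$-colouring of
$\lambda\times\kappa$ as follows. If $i<j$, the pair
$\{(i,\delta'),(j,\delta)\}$ gets the least $\varepsilon$ such that
\[
p_{j,\delta}\Vdash\{i,j\}\in\dot E\leftrightarrow\psi_\varepsilon .
\]
The remaining pairs get $0$. Let $f\in\bfV$ embed this colouring into $c_*$.

In $\bfV[G]$ choose $\delta_j$ with $p_{j,\delta_j}\in G$ for each $j<\lambda$.
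Then $j\mapsto f(j,\delta_j)$ embeds $\dot E[G]$ into $\Gamma$ as an induced
subgraph.
\end{proof}

\section{Radin forcing fits the frame}\label{s2}

We recall the forcing of \cite{Radin}, following \cite[\S5.1]{Gi}. The
\emph{measure sequence} of a given nonzero length derived from an elementary
embedding $\bfj\colon\bfV\to\bfM$ is the sequence $w$ in which $w(0)=\kappa(w)$
is the critical point and, for $0<\iota<\lh(w)$,
\[
w\rest\iota\in\bfM,\qquad
w(\iota)=\{X\subseteq V_{\kappa(w)}:w\rest\iota\in\bfj(X)\}.
\]
Put $\cF(w)=\bigcap_{0<\iota<\lh(w)}w(\iota)$, with $\cF(w)=\{\emptyset\}$ if
$\lh(w)=1$. Let $\bfA_0$ be the class of measure sequences, let $\bfA_{n+1}$
consist of those $w\in\bfA_n$ all of whose measures concentrate on $\bfA_n$, and
let $\bfA=\bigcap_{n<\omega}\bfA_n$.

Fix an infinite regular $\sigma<\kappa$ and $u\in\bfA$ with $\kappa(u)=\kappa$
and $\lh(u)=\sigma$. For $\gamma<\kappa$ the sets
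\[
Z=\{w\in\bfA:\lh(w)<\sigma<\kappa(w)<\kappa\},\qquad
Z_\gamma=\{w\in Z:\kappa(w)>\gamma\}
\]
belong to $\cF(u)$. We use Radin forcing restricted to $Z$.

\begin{definition}
A condition in $\bbR_u$ is a sequence
$p=\langle(w_0,A_0),\dots,(w_n,A_n)\rangle$ such that
\begin{enumerate}[label=(\alph*)]
\item $w_0,\dots,w_{n-1}\in Z$, $w_n=u$, and $\kappa(w_0)<\dots<\kappa(w_n)$,
\item $A_k\in\cF(w_k)$ and $A_k\subseteq Z$ for $k\le n$, and
$A_{k+1}\subseteq Z_{\kappa(w_k)}$ for $k<n$.
\end{enumerate}
We let $q\ge p$ if each $w_k$ occurs in $q$ paired with a subset of $A_k$, and
every other pair $(w,B)$ of $q$ satisfies $\{w\}\cup B\subseteq A_k$, where $k$
is least with $\kappa(w)<\kappa(w_k)$. The extension is \emph{direct} if $p$ and
$q$ have the same length.
\end{definition}

\begin{fact}[see {\cite[\S5.1]{Gi}}]\label{radin}\
\begin{enumerate}[label=\arabic*)]
\item (Cummings--Woodin) If $\bfj\colon\bfV\to\bfM$ has critical point $\kappa$,
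$V_{\kappa+2}\subseteq\bfM$ and ${}^\kappa\bfM\subseteq\bfM$, then the measure
sequence of length $\sigma$ derived from $\bfj$ exists and belongs to $\bfA$.
\item (Prikry property) For each sentence, every condition in $\bbR_u$ has a
direct extension deciding it.
\item $\bbR_u$ is $\kappa^+$-cc, preserves all cardinals, and forces that
$\kappa$ is a strong limit of cofinality $\sigma$.
\end{enumerate}
\end{fact}

We write $p=(s,A_n)$, where the \emph{stem} $s$ is $p$ without its last pair.
Conditions with the same stem are compatible. Let $\kappa(s)$ be the last
critical point in $s$, or $0$ if $s$ is empty. For $\gamma<\kappa$ the set
$\Sigma_\gamma$ of stems with $\kappa(s)\le\gamma$ belongs to $V_\kappa$.

\begin{claim}\label{fits}
The forcing $\bbR_u$ is $(\lambda,\kappa)$-tame, provided that
\begin{enumerate}
\item[$(\circledast)$] for every $\cX\subseteq\cF(u)$ of size $<\lambda$ there is
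$A\in\cF(u)$ with $A\subseteq^*X$ for all $X\in\cX$.
\end{enumerate}
\end{claim}

\begin{proof}
For $\gamma<\kappa$ and $x\subseteq\Sigma_\gamma$ let $\psi_{\gamma,x}$ be the
sentence ``$(s,Z_\gamma)\in\dot G$ for some $s\in x$''. There are $\kappa$ such
sentences.

Fix a sentence $\varphi$. Call a stem $s$ \emph{positive} if some condition
$(s,B_s)$ forces $\varphi$, and \emph{negative} if some $(s,B_s)$ forces
$\neg\varphi$. No stem is both. In either case call $s$ \emph{decisive} and fix
$B_s$. The diagonal intersection
\[
B_\varphi=\{w\in Z:w\in B_s\text{ for every decisive $s$ with }
\kappa(s)<\kappa(w)\}
\]
belongs to $\cF(u)$.

\begin{enumerate}
\item[$(*)_1$] For every $\gamma<\kappa$ it is forced that
$(s,Z_\gamma)\in\dot G$ for some decisive $s\in\Sigma_\gamma$.
\end{enumerate}
Indeed, write a given condition as $s_0{}^\frown r$, where $s_0\in\Sigma_\gamma$
and all critical points in $r$ exceed $\gamma$. By extending it, assume that the
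sets in $r$ are contained in $Z_\gamma$. Let $(s,B)$ be a direct extension of
$(s_0,Z_\gamma)$ deciding $\varphi$. Then $s\in\Sigma_\gamma$ is decisive, and
$s^\frown r$ extends both the given condition and $(s,Z_\gamma)$.

\begin{enumerate}
\item[$(*)_2$] Let $x$ be the set of positive stems in $\Sigma_\gamma$. Every
condition $(t,A)$ with $t\in\Sigma_\gamma$ and $A\cap Z_\gamma\subseteq B_\varphi$
forces $\varphi\leftrightarrow\psi_{\gamma,x}$.
\end{enumerate}
To see this, let $s\in\Sigma_\gamma$ be decisive, and let $r$ extend both
$(s,Z_\gamma)$ and $(t,A)$. The sets and the measure sequences other than $u$
which occur in $r$ above $\kappa(s)$ come from $Z_\gamma$. So they lie above
$\kappa(t)$, and come from $A$ as well. As
$A\cap Z_\gamma\subseteq B_\varphi\cap Z_\gamma\subseteq B_s$, we get
$r\ge(s,B_s)$. Thus if a generic filter contains $(t,A)$ and $(s,Z_\gamma)$, then
$\varphi$ holds iff $s$ is positive. With $(*)_1$ this gives $(*)_2$.

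Now let $|\Phi|<\lambda$, and choose $A\in\cF(u)$ with $A\subseteq^*B_\varphi$
for all $\varphi\in\Phi$. The conditions $(t,A\cap Z_{\kappa(t)})$, for $t$ a
stem, form a predense set of size $\kappa$. Given $t$ and $\varphi\in\Phi$,
clause $(*)_2$ applies to this condition for every large enough $\gamma<\kappa$.
\end{proof}

\section{The preparation and the conclusion}\label{s3}

In \S\S\ref{ss1}--\ref{ss2} we assume that $\kappa$ is inaccessible and
$\kappa<\lambda=\cf(\lambda)<\chi=\chi^\lambda$.

\subsection{The almost disjoint family}\label{ss1}

The following is due to Baumgartner \cite[\S6]{Ba}. We include a proof because
only a local form of $\mathbf{GCH}$ is available.

\begin{lemma}\label{ad}
Assume $2^\theta=\theta^+$ for all cardinals $\theta\in[\kappa,\lambda)$. There is
a ${<}\kappa$-directed closed, $\lambda^+$-cc, cofinality preserving forcing
$\bbB$ of size $\chi$ which adds unbounded sets $S_\alpha\subseteq\lambda$
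$(\alpha<\chi)$ with $|S_\alpha\cap S_\beta|<\kappa$ for $\alpha\ne\beta$.
\end{lemma}

\begin{proof}
Let $I$ be the set of regular cardinals in $[\kappa,\lambda]$, so
$\mu^{<\mu}=\mu$ for $\mu\in I$. A condition is a $\subseteq$-increasing sequence
$p=\langle p_\mu:\mu\in I\rangle$ with $p_\mu\in[\chi\times\lambda]^{<\mu}$. Write
$p_\mu(\alpha)=\{\xi:(\alpha,\xi)\in p_\mu\}$. Let $q\ge p$ if for all $\mu\in I$
we have $q_\mu\supseteq p_\mu$ and
\[
q_\mu(\alpha)\cap q_\mu(\beta)=p_\mu(\alpha)\cap p_\mu(\beta)
\quad\text{for distinct }\alpha,\beta\in\dom(p_\mu).
\]
Clearly $|\bbB|=\chi$, and coordinatewise unions witness directed closure. Let
$S_\alpha$ be the union of the sets $p_\kappa(\alpha)$ for $p$ in the generic
filter. These sets are as required, since any $(\alpha,\xi)$ with
$\xi\notin\ran(p_\lambda)$ may be added to all the $p_\mu$.

Fix $\mu\in I$. Restriction to the coordinates above $\mu$ projects $\bbB$ onto
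a ${<}\mu^+$-closed forcing, which is trivial if $\mu=\lambda$. Let $H$ be generic
for it. We show that $\bbB/H$ is $\mu^+$-cc. The sets
$F_\alpha=\bigcup\{p_\mu(\alpha):p\in\bbB/H\}$ have pairwise intersections of size
$\le\mu$; for $\mu<\lambda$ this is ensured by coordinate $\mu^+$. Given $\mu^+$
conditions in $\bbB/H$, we may therefore thin them out so that
\begin{itemize}
\item the sets $\dom(p_\mu)$ and $\ran(p_\mu)$ form $\Delta$-systems with roots
$d$ and $e$,
\item the increasing sequence
$\langle p_\nu\cap(d\times e):\nu\in I,\ \nu\le\mu\rangle$ does not depend on $p$,
\item $\ran(p_\mu)\setminus e$ misses $F_\alpha\cap F_\beta$ for distinct
$\alpha,\beta\in d$.
\end{itemize}
Take two of them, $p$ and $q$. Put $r_\nu=p_\nu\cup q_\nu$ for $\nu\le\mu$, and
above $\mu$ take a common extension in $H$. Suppose that $\nu\le\mu$, that
$\alpha\neq\beta$ are in $\dom(p_\nu)$, and that
$\xi\in r_\nu(\alpha)\cap r_\nu(\beta)$ but $\xi\notin p_\nu(\alpha)$. Then
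$\alpha\in d$ and $\xi\in\ran(q_\mu)\setminus e$. Hence $\xi\in q_\nu(\beta)$ and
$\beta\in d$, contrary to the third item. So $r\ge p$, and likewise $r\ge q$.

It follows that $\bbB$ is $\lambda^+$-cc, and that for $\mu\in I$ no regular
cardinal above $\mu$ acquires cofinality $\mu$. Together with
${<}\kappa$-closure, this shows that all cofinalities are preserved.
\end{proof}

\subsection{The iteration along the vertices}\label{ss2}

In this subsection the ground model contains a family
$\langle S_\alpha:\alpha<\chi\rangle$ as in Lemma \ref{ad}.

The universal colouring will live on $\lambda\times\kappa$. Each $\alpha<\chi$ is
responsible for a colouring $c_\alpha$ of $S_\alpha$. Stage $\xi$ adds a function
$g_\xi\colon\chi\to\kappa$, and $c_\alpha$ will be embedded by
$\xi\mapsto(\xi,g_\xi(\alpha))$. The only constraint is that two indices never
ask for different colours on one pair. Each stage also adds Mathias sets, for
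the sake of $(\circledast)$.

We first fix a set which will contain a dense part of the iteration. This lets
us list the names before the forcing is defined.

\begin{definition}\label{codes}\
\begin{enumerate}[label=\arabic*)]
\item An \emph{entry} is a triple $(\varepsilon,s,e)$, consisting of a
\emph{place} $\varepsilon<\kappa$, a \emph{trunk} $s\colon V_\gamma\to2$ for some
$\gamma<\kappa$, and a set of \emph{promises} $e\in[\lambda]^{<\kappa}$.
\item $\cC$ is the set of functions $p$ with
$\dom(p)\in[\lambda\times\chi]^{<\kappa}$ whose values are entries. The
\emph{row} $p(\xi)$ is the function $\alpha\mapsto p(\xi,\alpha)$. We identify
$p$ with the sequence of canonical names of its nonempty rows. It may or may not
be a condition in the iteration below.
\item A \emph{code} is a set $x\subseteq V_\kappa\times\cC$ of size $\le\kappa$.
Put $x[G]=\{v:(v,p)\in x\text{ for some }p\in G\}$. The code is \emph{below}
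$\xi$ if $\dom(p)\subseteq\xi\times\chi$ whenever $(v,p)\in x$.
\item Using $\chi^\lambda=\chi$, let $\langle(x_\alpha,y_\alpha):\alpha<\chi\rangle$
list all pairs of families of codes of the form
$x_\alpha=\langle x_\alpha(i,j):i<j<\lambda\rangle$,
$y_\alpha=\langle y_\alpha(\eta):\eta<\lambda\rangle$.
\end{enumerate}
\end{definition}

As $\lambda>\kappa$ is regular, any family of fewer than $\lambda$ codes is below
some $\xi<\lambda$. So after thinning out $S_\alpha$ we may assume that its
increasing enumeration $h_\alpha\colon\lambda\to S_\alpha$ satisfies
\begin{equation}\tag{$\dagger$}
x_\alpha(i,j)\text{ is below }h_\alpha(j)\text{ for all }i<j<\lambda .
\end{equation}

\begin{definition}\label{iteration}
We define a ${<}\kappa$-support iteration
$\langle\bbP_\xi,\dot\bbQ_\xi:\xi<\lambda\rangle$ with limit $\bbP=\bbP_\lambda$.
Work in the extension by a generic $G_\xi\subseteq\bbP_\xi$, where the functions
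$g_\zeta\colon\chi\to\kappa$ ($\zeta<\xi$) have been added.
\begin{enumerate}[label=\arabic*)]
\item Put $X^\xi_{\alpha,\eta}=y_\alpha(\eta)[G_\xi]$. If
$\zeta=h_\alpha(i)<\xi=h_\alpha(j)$, let $c_\alpha(\zeta,\xi)$ be
$x_\alpha(i,j)[G_\xi]$ if this is an ordinal $<\kappa$, and $0$ otherwise.
\item Two indices $\alpha,\beta$ \emph{conflict at $\xi$} if
$\xi\in S_\alpha\cap S_\beta$ and for some $\zeta\in S_\alpha\cap S_\beta\cap\xi$,
\[
g_\zeta(\alpha)=g_\zeta(\beta)\quad\text{but}\quad
c_\alpha(\zeta,\xi)\ne c_\beta(\zeta,\xi).
\]
\item A condition in $\bbQ_\xi$ is a function $q$ with
$\dom(q)\in[\chi]^{<\kappa}$, whose values are entries, such that indices which
conflict at $\xi$ get different places.
\item $q'\ge q$ iff whenever $q(\alpha)=(\varepsilon,s,e)$, we have
$q'(\alpha)=(\varepsilon,s',e')$ with $s'\supseteq s$, $e'\supseteq e$, and
\[
v\in X^\xi_{\alpha,\eta}\quad\text{whenever }\eta\in e,\
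v\notin\dom(s)\text{ and }s'(v)=1 .
\]
\item In the extension by $\bbQ_\xi$, $g_\xi(\alpha)$ is the place given to
$\alpha$ by the generic filter, and $A_{\xi,\alpha}\subseteq V_\kappa$ is the set
whose characteristic function is the union of the trunks given to $\alpha$.
\end{enumerate}
\end{definition}

We can always add a new index with an unused place, lengthen a trunk by zeros, or
add a promise. Hence clause 5) makes sense, and
\begin{equation}\tag{$\ddagger$}
A_{\xi,\alpha}\subseteq^*X^\xi_{\alpha,\eta}\quad\text{for all }\eta<\lambda .
\end{equation}
A directed subset of $\bbQ_\xi$ of size $<\kappa$ is bounded by its \emph{union},
formed at each index by keeping the place and taking the unions of the trunks
and of the promises. So $\bbP$ is ${<}\kappa$-directed closed. In particular it
does not change $V_\kappa$, and the members of each $\bbQ_\xi$ lie in the ground
model.

\begin{claim}\label{dense}
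Call $p\in\bbP\cap\cC$ \emph{tidy} if its domain is a rectangle $a\times d$ such
that
\begin{enumerate}[label=(\alph*)]
\item $S_\alpha\cap S_\beta\subseteq a$ for distinct $\alpha,\beta\in d$,
\item $p\rest\xi$ decides $c_\alpha(\zeta,\xi)$ whenever $\alpha\in d$ and
$\zeta<\xi$ are in $a\cap S_\alpha$.
\end{enumerate}
The tidy conditions are dense in $\bbP$.
\end{claim}

\begin{proof}
Given $p_0$, we build an increasing sequence $\langle p_n:n<\omega\rangle$. Each
step imposes fewer than $\kappa$ demands, which we meet one at a time using
closure. First find $p_n'\ge p_n$ and $q_n\in\cC$ with
$p'_n\rest\xi\Vdash p_n(\xi)=q_n(\xi)$ for all $\xi$ in the support of $p_n$, the
other rows of $q_n$ being empty. Next choose sets $a_n,d_n$ of size $<\kappa$,
containing the earlier ones and satisfying (a), with
$\dom(q_n)\subseteq a_n\times d_n$. Finally find $p_{n+1}\ge p'_n$ which satisfies
(b) for $a_n,d_n$, and such that
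$p_{n+1}\rest\xi\Vdash d_n\subseteq\dom(p_{n+1}(\xi))$ for $\xi\in a_n$.

Let $q\in\cC$ be the entrywise union of the $q_n$. Its domain is
$\bigcup_na_n\times\bigcup_nd_n$. By induction on $\xi\le\lambda$, $q\rest\xi$ is
a condition extending every $p_n\rest\xi$. Indeed, if this holds at $\xi$, then
$q\rest\xi$ forces that the rows $q_n(\xi)=p_n(\xi)$ increase in $\bbQ_\xi$ and
have union $q(\xi)$. So $q$ is a tidy extension of $p_0$.
\end{proof}

\begin{claim}\label{cc}
$\bbP$ is $\kappa^+$-cc.
\end{claim}

\begin{proof}
Since $\kappa^{<\kappa}=\kappa$, the $\Delta$-system lemma and a count of
isomorphism types give the following. Among any $\kappa^+$ tidy conditions there
are two, $p$ and $p'$, with domains $a\times d$ and $a'\times d'$, and bijections
$a\to a'$ and $d\to d'$ which
\begin{itemize}
\item fix $a\cap a'$ and $d\cap d'$ pointwise, and
\item preserve the places, the trunks, the relation $\xi\in S_\alpha$, and the
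values $c_\alpha(\zeta,\xi)$ decided in \ref{dense}(b).
\end{itemize}
Let
\[
a_*=a\cup a'\cup\bigcup\{S_\alpha\cap S_\beta:\alpha\ne\beta\text{ in }d\cup d'\},
\]
so $|a_*|<\kappa$. Define $r\in\cC$ on $a_*\times(d\cup d')$ by copying the entries
of $p$ and $p'$. Where both are defined they have the same place and trunk, and
we take the union of the promises. Call the remaining positions \emph{new}. Give
them empty trunks, no promises, and pairwise distinct places which occur neither
in $p$ nor in $p'$.

We show by induction on $\xi\le\lambda$ that $r\rest\xi$ is a condition extending
$p\rest\xi$ and $p'\rest\xi$. No trunk has been lengthened, so we need only check
that $r\rest\xi\Vdash r(\xi)\in\dot\bbQ_\xi$ for $\xi\in a_*$. Let $\alpha\ne\beta$
be in $d\cup d'$ and let $\zeta<\xi$ both be in $S_\alpha\cap S_\beta$. Then
$\zeta\in a_*$, so $r\rest\xi$ determines $g_\zeta(\alpha)$ and $g_\zeta(\beta)$.
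Suppose that $\alpha$ and $\beta$ have equal places in row $\zeta$ of $r$, and
equal places in row $\xi$. We must show that
\[
r\rest\xi\Vdash c_\alpha(\zeta,\xi)=c_\beta(\zeta,\xi).
\]

If $\alpha,\beta\in d$, then $\zeta,\xi\in a$ by \ref{dense}(a), and $p\rest\xi$
forces the equality because $p$ is a condition. The same works if
$\alpha,\beta\in d'$.

Otherwise, say, $\alpha\in d\setminus d'$ and $\beta\in d'\setminus d$. None of
the four positions in $\{\zeta,\xi\}\times\{\alpha,\beta\}$ is new, since each
shares its place with another. Hence $\zeta,\xi\in a\cap a'$. Let $\alpha'\in d'$
be the image of $\alpha$. Then $\zeta,\xi\in S_{\alpha'}$, and $\alpha'$ has the
same place as $\beta$ in each of the rows $\zeta,\xi$ of $p'$. As $p'$ is a
condition, $p'\rest\xi$ forces $c_{\alpha'}(\zeta,\xi)=c_\beta(\zeta,\xi)$. But
the value which $p'\rest\xi$ gives to $c_{\alpha'}(\zeta,\xi)$ is the one which
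$p\rest\xi$ gives to $c_\alpha(\zeta,\xi)$, and $r\rest\xi$ extends both.
\end{proof}

\begin{claim}\label{universal}
Let $G\subseteq\bbP$ be generic. Then $\bfV[G]$ has the same cofinalities as
$\bfV$, and in $\bfV[G]$:
\begin{enumerate}[label=\arabic*)]
\item $2^\kappa=\chi$;
\item every nonempty family of fewer than $\lambda$ subsets of $V_\kappa$ equals
$\{X^\xi_{\alpha,\eta}:\eta<\lambda\}$ for some $\xi<\lambda$ and $\alpha<\chi$;
\item there is a $\kappa$-colouring universal in $\lambda$.
\end{enumerate}
\end{claim}

\begin{proof}
Cofinalities are preserved by closure and the chain condition. By Claims
\ref{dense} and \ref{cc}, for each name $\dot X$ of a subset of $V_\kappa$ there
is a code $x$ with $\Vdash\dot X=x[\dot G]$. If $x$ is below $\xi$, then
$x[G]=x[G_\xi]$.

1) There are $\chi$ codes, and by density the sequences
$\langle g_\xi(\alpha):\xi<\kappa\rangle$ ($\alpha<\chi$) are distinct.

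2) Take in $\bfV$ a sequence of fewer than $\lambda$ codes for the members of the
family. They are all below some $\xi$. With repetitions they form some
$y_\alpha$.

3) Define a colouring $c_*$ of $\lambda\times\kappa$ by
\[
c_*\big((\zeta,g_\zeta(\alpha)),(\xi,g_\xi(\alpha))\big)=c_\alpha(\zeta,\xi)
\qquad(\alpha<\chi,\ \zeta<\xi\text{ in }S_\alpha),
\]
and give all other pairs the colour $0$. This is well defined: two indices
assigning different colours to one pair would conflict at $\xi$ and yet have the
same place there.

Let $c\in\bfV[G]$ be a $\kappa$-colouring of $\lambda$. Each $c(i,j)$ is a subset
of $V_\kappa$, so for some $\alpha$ we have $c(i,j)=x_\alpha(i,j)[G]$ for all
$i<j$. By $(\dagger)$, $c(i,j)=c_\alpha(h_\alpha(i),h_\alpha(j))$. Hence
$i\mapsto(h_\alpha(i),g_{h_\alpha(i)}(\alpha))$ embeds $c$ into $c_*$.
\end{proof}

\subsection{The measures and the final model}\label{ss3}

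Now let $\bfV$ satisfy the hypotheses of Theorem \ref{main}. By \cite{La} there
is $\ell\colon\kappa\to V_\kappa$ such that for every set $z$ and cardinal
$\theta$ some $\bfj\colon\bfV\to\bfM$ with critical point $\kappa$ satisfies
$\bfj(\kappa)>\theta$, ${}^\theta\bfM\subseteq\bfM$ and $\bfj(\ell)(\kappa)=z$.

Let $\bbL$ be the Laver preparation restricted to cofinality preserving forcings.
This is the Easton support iteration of length $\kappa$ which uses $\dot\bbQ$ at
stage $\gamma$ if $\gamma$ is inaccessible, $\ell``\gamma\subseteq V_\gamma$, and
$\ell(\gamma)=(\dot\bbQ,\theta)$, where $\theta$ is an ordinal and $\dot\bbQ$ is
an $\bbL_\gamma$-name for a ${<}\gamma$-directed closed, cofinality preserving
forcing. All other stages are trivial. We use the standard facts \cite{La,Cu}
that $\bbL$ is $\kappa$-cc, has size $\kappa$ and keeps $\kappa$ inaccessible, and
that a tail of $\bbL$ whose nontrivial stages all exceed $\rho$ is forced to be
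${<}\rho^+$-closed.

\begin{observation}\label{below}
If $2^\gamma=\gamma^+$ for every strong limit singular $\gamma<\kappa$, then
$\bbL$ preserves all cofinalities.
\end{observation}

\begin{proof}
Suppose that a regular $\mu$ acquires cofinality $\rho<\mu$, so $\mu<\kappa$. Let
$\gamma$ be least such that $\mu$ is not regular in the extension by
$\bbL_\gamma$. Then $\gamma\le\rho+1$ by closure of the tail. The iterands
preserve cofinalities, so $\gamma$ is a limit of nontrivial stages. If $\gamma$ is
inaccessible then $|\bbL_\gamma|=\gamma\le\rho$. If it is singular then
$|\bbL_\gamma|\le2^\gamma=\gamma^+\le\rho$, as $\rho$ is regular. In both cases
$|\bbL_\gamma|<\mu$, a contradiction.
\end{proof}

Let $\bfV_1=\bfV[G]$ be an extension by $\bbL$. Clauses (b) and (c) of Theorem
\ref{main} still hold there. Let $\bfV_2=\bfV_1[H_0*H_1]$ be an extension by
$\bbB*\dot\bbP$, with $\bbB$ from Lemma \ref{ad} and $\bbP$ from Definition
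\ref{iteration}. The hypotheses of \S\ref{ss2} hold in $\bfV_1[H_0]$; in
particular $\chi^\lambda=\chi$ there, since $\bbB$ is $\lambda^+$-cc and has size
$\chi$.

\begin{claim}\label{lift}
In $\bfV_2$ there is an elementary $\bfj_*\colon\bfV_2\to\bfM_*$ with critical
point $\kappa$, $V_{\kappa+\omega}\subseteq\bfM_*$ and
${}^\kappa\bfM_*\subseteq\bfM_*$, such that for all $\xi<\lambda$ and
$\alpha<\chi$,
\begin{equation}\tag{$\boxplus$}
(V_{\kappa+\omega}\setminus V_\kappa)\cap
\bigcap_{\eta<\lambda}\bfj_*(X^\xi_{\alpha,\eta})\subseteq\bfj_*(A_{\xi,\alpha}).
\end{equation}
\end{claim}

\begin{proof}
In $\bfV$ let $\dot\bbQ$ be an $\bbL$-name for $\bbB*\dot\bbP$. Take a strong limit
$\mu$ of cofinality $>\chi$ with $\dot\bbQ\in V_\mu$, and put $\theta=2^\mu$.
Choose $\bfj\colon\bfV\to\bfM$ as above with
$\bfj(\ell)(\kappa)=(\dot\bbQ,\theta)$. Then $\bfj(\bbL)=\bbL*\dot\bbQ*\dot\bbT$,
and $\bbT*\bfj(\dot\bbQ)$ is ${<}\theta^+$-closed in $\bfM[G*H_0*H_1]$. This model
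is closed under $\theta$-sequences in $\bfV_2$, so the forcing is
${<}\theta^+$-closed in $\bfV_2$ too. We force with it over $\bfV_2$ in three
steps. No $\theta$-sequences of ordinals are added, so the successive extensions
of $\bfM[G*H_0*H_1]$ remain closed under $\theta$-sequences and have the same
$V_{\kappa+\omega}$ as $\bfV_2$.

First force with $\bbT$, and lift $\bfj$ to $\bfV_1$. Next force with $\bfj(\bbB)$
above a bound of the directed set $\bfj``H_0$, and lift to
$\bfj\colon\bfV_1[H_0]\to\bfN$.

For the third step define $m\in\bfN$ with support $\bfj``\lambda$. Let
$m(\bfj(\xi))$ be a $\bfj(\bbP_\xi)$-name for the function on $\bfj``\chi$ whose
entry at $\bfj(\alpha)$ has place $g_\xi(\alpha)$, promises $\bfj``\lambda$, and as
trunk the characteristic function on $V_{\kappa+\omega}$ of
\[
A_{\xi,\alpha}\cup\Big((V_{\kappa+\omega}\setminus V_\kappa)\cap
\bigcap_{\eta<\lambda}\bfj(\dot X^\xi_{\alpha,\eta})\Big).
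\]
We check by induction on $\xi\le\lambda$ that $m\rest\bfj(\xi)$ is a condition
extending $\bfj(p\rest\xi)$ for every tidy $p\in H_1$. The support of $\bfj(p)$ is
contained in $\bfj``\lambda$, so limit steps are immediate. Assume the statement
for $\xi$. Then $m\rest\bfj(\xi)$ forces that the rows $\bfj(p(\xi))$, for tidy
$p\in H_1$, form a directed subset of $\bfj(\dot\bbQ_\xi)$ of size
$\le\chi<\bfj(\kappa)$. So their union is an upper bound for them. Its entry at
$\bfj(\alpha)$ has place $g_\xi(\alpha)$, promises $\bfj``\lambda$, and as trunk the
characteristic function of $A_{\xi,\alpha}$ on $V_\kappa$. Now $m(\bfj(\xi))$ is
obtained from this union by lengthening the trunks, in a way allowed by
\ref{iteration}(4). This completes the induction.

Force with $\bfj(\bbP)$ above $m$, and lift to $\bfj\colon\bfV_2\to\bfN'$. By the
choice of $m$, this embedding satisfies $(\boxplus)$.

It remains to return to $\bfV_2$. The normal fine measure
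\[
W=\{Y\in\mathcal P([\mu]^{<\kappa})^{\bfV_2}:\bfj``\mu\in\bfj(Y)\}
\]
has size $\theta$, so it belongs to $\bfV_2$. Let $\bfj_*\colon\bfV_2\to\bfM_*$ be
its ultrapower map. The factor embedding $\bfk\colon\bfM_*\to\bfN'$ satisfies
$\bfk\circ\bfj_*=\bfj$ and fixes all ordinals $\le\mu$. As
$|V_{\kappa+\omega}|<\mu$, we have $V_{\kappa+\omega}\subseteq\bfM_*$, and $\bfk$
fixes $V_{\kappa+\omega}$ pointwise. So $\bfj_*(X)$ and $\bfj(X)$ have the same
elements in $V_{\kappa+\omega}$ for every $X$, and $(\boxplus)$ holds for $\bfj_*$.
\end{proof}

\begin{conclusion}
In $\bfV_2$ let $u$ be the measure sequence of length $\sigma$ derived from
$\bfj_*$. The extension of $\bfV_2$ by $\bbR_u$ is as required in Theorem
\ref{main}.
\end{conclusion}

\begin{proof}
By Fact \ref{radin}(1), $u$ exists and belongs to $\bfA$. We verify
$(\circledast)$. Let $\cX\subseteq\cF(u)$ be nonempty of size $<\lambda$, and use
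\ref{universal}(2) to write $\cX=\{X^\xi_{\alpha,\eta}:\eta<\lambda\}$. For
$0<\iota<\sigma$ the sequence $u\rest\iota$ belongs to the left side of
$(\boxplus)$. Hence $A_{\xi,\alpha}\in\cF(u)$, and by $(\ddagger)$ this set is as
required.

So $\bbR_u$ is $(\lambda,\kappa)$-tame by Claim \ref{fits}. By
\ref{universal}(3) and Claim \ref{transfer}, it forces that there is a universal
graph in $\lambda$. By Fact \ref{radin}(3), it makes $\kappa$ a strong limit of
cofinality $\sigma$, and preserves all cardinals and all cofinalities $>\kappa$.
It is $\kappa^+$-cc and has size $\chi=\chi^\kappa$, so $2^\kappa=\chi$ remains
true. Finally, $\bbB*\dot\bbP$ preserves all cofinalities and $\bbL$ preserves
those $\ge\kappa$. The last sentence of the theorem follows from Observation
\ref{below}.
\end{proof}

\begin{remark}
For $\lambda=\kappa^+$, condition $(\circledast)$ follows from normality. In that
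case the trunks and promises can be dropped, and Claim \ref{lift} can be replaced
by Laver's indestructibility theorem.
\end{remark}

\subsection{Why fewer than $\lambda$ sets}

The following is not needed for the theorem. It explains why $(\circledast)$ is
restricted to families of size $<\lambda$. Using a dominating function against a
universal colouring is in the spirit of \cite{SS}.

\begin{observation}\label{obstruction}
Assume $\lambda^\kappa=\lambda$. Let $\bfV[G]$ be a $\kappa^+$-cc extension in
which $\kappa$ is regular and any $\lambda$ functions from $\kappa$ to $\kappa$
are eventually dominated by a single function. Then in $\bfV[G]$ no
$\kappa$-colouring is universal in $\lambda$.
\end{observation}

\begin{proof}
Fix in $\bfV$ bijections $e_j\colon\kappa\to j$ for $\kappa\le j<\kappa^+$. Let
$c_*\in\bfV[G]$ be a $\kappa$-colouring of $\lambda$, and put
$c_*(\beta,\beta)=0$. Let $r\colon\kappa\to\kappa$ eventually exceed each of the
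$\lambda$ functions $\nu\mapsto c_*(b(\nu),\beta)$, where
$b\in({}^\kappa\lambda)^{\bfV}$ and $\beta<\lambda$. Take a colouring $c$ of
$\kappa^+$ with $c(e_j(\nu),j)=r(\nu)$ for all $j$ and $\nu$.

Suppose that $f$ embeds $c$ into $c_*$. By the chain condition, $f$ is covered by
$\kappa$ functions from $\bfV$. So it agrees with some $g\colon\kappa^+\to\lambda$
in $\bfV$ on a set $S$ of size $\kappa^+$. Pick $j\in S$ with $|S\cap j|=\kappa$.
For unboundedly many $\nu<\kappa$ we have $e_j(\nu)\in S$, and then
$r(\nu)=c_*(g(e_j(\nu)),g(j))$. This contradicts the choice of $r$.
\end{proof}

\begin{discussion}
The iteration of \cite[\S3.2]{PS} is factored there as a ${<}\kappa^+$-closed
forcing, after which $\lambda^\kappa=\lambda$ still holds, followed by forcings
asserted to be $\kappa^+$-cc. It is meant to produce a $\kappa$-colouring
universal in $\lambda$, together with a normal measure in which any $\lambda$ sets
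have a pseudo-intersection of measure one. Applied to clubs of closure points,
such a measure yields a function dominating any $\lambda$ given ones. By
Observation \ref{obstruction}, the chain condition, the colouring and the measure
cannot all be as asserted. Claim \ref{transfer} removes the need for such a
measure.
\end{discussion}

\end{document}
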